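\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\aas}{\emph{a.a.s.}}

\title[Bounded-Degree Graphs in the Semi-random Graph Process]{Bounded-Degree Spanning Graphs in the Semi-random Graph Process: the Second-Order Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the semi-random graph process, a player builds a graph on $n$ vertices one edge at a time. One end of each edge is uniformly random, and the player chooses the other end. A spanning graph of maximum degree $\Delta$ may have $\Delta n/2$ edges, and it is known that $(\Delta/2+o(\Delta))n$ rounds suffice to build any such graph with high probability.

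We determine the order of the excess over $\Delta/2$. Every $n$-vertex graph of maximum degree $\Delta$ can be built in $(\Delta/2+O(\sqrt{\Delta\ln\Delta}))n$ rounds. For every large fixed $\Delta$, there are graphs for which no strategy improves the order of the second term. We also determine the order of the excess for $K_r$-factors, which generalize perfect matchings. It is exponentially smaller: the optimal number of rounds is $((r-1)/2+\Theta(\ln r))n$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}

The \textbf{semi-random graph process} was proposed by Michaeli and introduced in~\cite{BHKPSS}. Let $G_0$ be the empty graph on $[n]=\{1,\ldots,n\}$. In round $t$, the player is shown a vertex $u_t$, uniform on $[n]$ and independent of the past. She answers with a vertex $v_t$, and $G_t=G_{t-1}+u_tv_t$. As in~\cite{GMP}, we call $u_t$ a \textbf{square} and $v_t$ a \textbf{circle}. A \textbf{strategy} is a rule, possibly randomized, which chooses $v_t$ from $u_t$ and the earlier rounds. An event holds \aas\ if its probability tends to $1$ as $n\to\infty$.

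For an increasing graph property $\mathcal P$, let $\tau_{\mathcal P}(q,n)$ be the least $t$ such that some strategy achieves $\Prob[G_t\in\mathcal P]\ge q$. Following~\cite{GMP}, put
\[
\tau_{\mathcal P}=\lim_{q\to1^-}\limsup_{n\to\infty}\frac{\tau_{\mathcal P}(q,n)}{n}.
\]
Thus $\tau_{\mathcal P}\le c$ if some strategy succeeds \aas\ within $cn$ rounds. Conversely, $\tau_{\mathcal P}\ge c$ if, for infinitely many $n$, every strategy fails to do so with probability at least a fixed positive constant.

If $H=(H_n)$ is a sequence of graphs and $H_n$ has $n$ vertices, we write $\tau_H$ for the constant associated with containing a copy of $H_n$. Let $\tau(\Delta)$ be the supremum of $\tau_H$ over all sequences of maximum degree at most $\Delta$. For a fixed graph $F$ on $r$ vertices, an \textbf{$F$-factor} consists of $\lfloor n/r\rfloor$ disjoint copies of $F$, and we denote its constant by $\tau_F$. In particular, $\tau_{K_2}=\tau_{\tt PM}$ is the constant for perfect matchings.

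\subsection{Main Results}

Gao, MacRury and Pra\l{}at~\cite{GMP} ended their study of perfect matchings by asking for a better understanding of $\tau_H$ for spanning graphs of bounded degree. Counting edges gives $\tau(\Delta)\ge\Delta/2$, so the difference $\tau(\Delta)-\Delta/2$ measures what the randomness costs the player. Our first two theorems determine this cost up to a constant factor:
\[
\tau(\Delta)=\frac{\Delta}{2}+\Theta\big(\sqrt{\Delta\ln\Delta}\big)\qquad\text{as }\Delta\to\infty.
\]

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. For every $\Delta=\Delta(n)\ge2$ and every $n$-vertex graph $H$ of maximum degree at most $\Delta$, the player can \aas\ build a copy of $H$ within $(\Delta/2+C\sqrt{\Delta\ln\Delta})\,n$ rounds.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every sufficiently large $\Delta$, some sequence $H$ of maximum degree at most $\Delta$ satisfies $\tau_H\ge\Delta/2+c\sqrt{\Delta\ln\Delta}$.
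\end{theorem}

One might expect the hardest graph to be the $K_{\Delta+1}$-factor. Our third theorem shows that its excess is in fact only logarithmic.

\begin{theorem}\label{thm:factor}
There is an absolute constant $C$ such that every graph $F$ with $r\ge2$ vertices and maximum degree $\Delta$ satisfies $\tau_F\le\Delta/2+C\ln r$. Moreover,
\[
\tau_{K_r}=\frac{r-1}{2}+\Theta(\ln r)\qquad\text{as }r\to\infty.
\]
\end{theorem}

The number of squares on a vertex fluctuates by order $\sqrt\Delta$, but Theorem~\ref{thm:factor} shows that this does not explain Theorem~\ref{thm:lower}: the player can even out these fluctuations. The explanation is a competition between two rare events. Take $H$ to be a blow-up of a cubic expander, and consider the last $yn$ rounds, where $y$ is a large multiple of the permitted excess. Whatever the strategy, an $e^{-O(y^2)}$ proportion of the graph becomes stuck. The stuck parts can be repaired only by using a comparable number of vertices that receive $\Omega(\Delta)$ of these last squares. When $y$ is about $\sqrt\Delta$, such vertices have density $e^{-\Omega(\Delta\ln\Delta)}$. There are too few of them unless $y^2=\Omega(\Delta\ln\Delta)$.

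\subsection{Previous Results}

For perfect matchings, it was shown in~\cite{GMP} that $0.93261\le\tau_{\tt PM}\le1.20524$. The constant for Hamilton cycles lies between $1.265$ and $1.818$~\cite{FGMPS}, and both properties have sharp thresholds~\cite{MS}. Parczyk and Schinzel~\cite{PS} recently proved that $\tau_{K_3}\le2.929329$.

Answering a question of Alon, Ben-Eliezer, Gishboliner, Hefetz and Krivelevich~\cite{BGHK} proved that $\tau(\Delta)\le3\Delta/2+o(\Delta)$. The work closest to ours is by Anastos, Collares, Erde, Kang, Schmid and Sorkin~\cite{ACEKSS}, who improved this to $\Delta/2+o(\Delta)$. Their strategy uses at least $\Delta^{0.99}n$ rounds beyond $\Delta n/2$. We are not aware of an earlier proof that $\tau(\Delta)-\Delta/2$ is unbounded.

Our upper bounds build on these papers. Repairing an embedding by exchanging two vertices is an idea from~\cite{BGHK}, and our final clean-up follows those in~\cite{BGHK,GMP}. In the bridging phase of~\cite{ACEKSS}, a substitute vertex first collects most of its edges from its future neighbours and then supplies the rest itself. We use this idea in the third stage of Subsection~\ref{sec:general}. The new ingredients are the balancing algorithm of Lemma~\ref{lem:balance}, a bound on the core of the graph of missing edges, and the repair of a whole cluster of defects from one shared pool of substitutes.

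\section{Upper Bounds}

\subsection{Preliminaries}

In this section, the rounds take place at the points of a Poisson process of rate $n$, which the player can generate herself. The vertices then receive squares independently at rate $1$. By Chebyshev's inequality, \aas\ at most $tn+\sqrt{tn}\ln n$ rounds have been played by time $t$. It therefore suffices to prove the upper bounds with ``time $t$'' in place of ``$tn$ rounds''. Squares for which we give no instruction are answered arbitrarily. We often use the following case of the Chernoff bound:
\begin{equation}\label{eq:poisson}
\Prob[\Po(10x)<3x]\le e^{-x}\qquad(x>0).
\end{equation}

Both of our algorithms end with a small number of unfinished \textbf{tasks}. An \textbf{attempt} is a list of vertices, with repetitions allowed. It \textbf{succeeds} in a time window if each vertex receives at least as many squares in the window as it has occurrences in the list.

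\begin{lemma}\label{lem:cleanup}
Let $m\ge1$ be an integer, let $0<\beta\le(4m)^{-8m}$, and suppose that there are at most $\beta n$ tasks. Assume that whenever at most $\alpha n$ tasks are unfinished, where $\alpha\le\beta$, the player can give each of them $\lceil\alpha^{-1/2}\rceil$ attempts of length at most $m$, with no vertex in two attempts, so that a task is finished if one of its attempts succeeds. Then, with probability $1-O(\ln n/n)$, she can finish all tasks within time $16m^2\beta^{1/(4m)}\le1$.
\end{lemma}

\begin{proof}
Suppose that at most $\alpha n$ tasks remain. Use a window made of $m$ intervals, each of length $2\alpha^{1/(4m)}\le1$. A given vertex receives a square in a given interval with probability at least $\alpha^{1/(4m)}$, so an attempt succeeds with probability at least $\alpha^{1/4}$. Hence all attempts of a task fail with probability at most $\exp(-\alpha^{-1/4})$, independently for different tasks. This is at most $\alpha$, since $\alpha\le2^{-16}$. By Chebyshev's inequality, more than $\alpha n/2$ tasks remain with probability at most $16/n$.

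Apply this with $\alpha=\beta,\beta/2,\beta/4,\ldots$ until $\alpha n<1$. There are $O(\ln n)$ windows, and their total length is at most $2m\beta^{1/(4m)}/(1-2^{-1/(4m)})\le16m^2\beta^{1/(4m)}$.
\end{proof}

\subsection{Warming-up: Factors}

We first show how to even out the numbers of squares. A vertex that falls behind passes some of its work to its neighbours, and a vertex that is ahead takes work from them. The amounts passed to any one vertex then nearly cancel.

\begin{lemma}\label{lem:balance}
There is an absolute constant $C$ with the following property. Let $R$ be a graph of maximum degree $\Delta$ on a prescribed set of $k\ge2$ vertices. Using only squares on $V(R)$, the player can build all edges of $R$ within time $\Delta/2+C\ln k$, with probability at least $1-k^{-10}$.
\end{lemma}

\begin{proof}
Let $D=\Delta+1$ and $b=\lceil C_0\ln k\rceil$, where $C_0$ is a large constant. If $D<16b$, then time $60b$ suffices by~\eqref{eq:poisson}. Otherwise, let $J\ge1$ be the largest integer with $2^{J+3}b\le D$. Note that $J\le\log_2k$, and so $J+1\le b/4$.

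By Vizing's theorem, $R$ has a proper edge colouring with $D$ colours. For each colour absent at a vertex, add an edge of that colour to a new fictitious vertex. Divide the colours into groups $0,\ldots,J$ of sizes $b_0,\ldots,b_J$, where $b_j=2^{J-j}b$ for $j\ge1$. Put
\[
t_0=0,\qquad t_j=D/2-2b_j\quad(1\le j\le J).
\]
Then $0<t_j-t_{j-1}\le14b_j$. For a real vertex $v$ and $j\ge1$, let $\xi_{v,j}$ be the number of squares on $v$ in $(t_{j-1},t_j]$ minus its mean. Put $\xi_{v,j}=0$ if $v$ is fictitious or $j=0$. Let $\zeta_{v,j}=b_j^{-1}\sum_w\xi_{w,j}$, where the sum is over the edges $vw$ in group $j$.

We claim that, with probability at least $1-k^{-10}/2$, all real $v$ and all $j$ satisfy
\begin{equation}\label{eq:balanced}
|\xi_{v,j}|\le b_j/4\qquad\text{and}\qquad\Big|\sum_{i\le j}\zeta_{v,i}\Big|\le b/4.
\end{equation}
By the Chernoff bound, the first inequality fails with probability at most $2e^{-b/500}$. For the second, recall that a centred Poisson variable $\xi$ of variance $\ell$ satisfies $\E e^{\theta\xi}\le e^{\ell\theta^2}$ for $|\theta|\le1$. The variables $\xi_{w,i}$ in the sum are independent, so $\E\exp(\pm\sum_{i\le j}\zeta_{v,i})\le e^{14J}$. The second inequality therefore fails with probability at most $2e^{14J-b/4}$. A union bound proves the claim.

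Each real vertex keeps a queue of edges and spends each of its squares on the first edge in the queue. A square spent on a fictitious edge is simply wasted. At time $t_j$, the edges of group $j$ are added to the queues as follows. Give $v$ the share
\[
\frac12+\frac{\xi_{v,j}-\xi_{w,j}}{b_j}
\]
of the edge $vw$. Under~\eqref{eq:balanced}, the two shares of an edge lie in $[0,1]$ and sum to $1$. By the integrality of network flows, each edge can be assigned to one of its ends so that the number of edges assigned to each vertex is within $1$ of its total share. For a real vertex $v$, this total is $b_j/2+\xi_{v,j}-\zeta_{v,j}$.

Fix $v$. Let $A_j$ be the number of edges of groups $0,\ldots,j$ assigned to $v$, and let $S_j=t_j+\sum_{i\le j}\xi_{v,i}$ be its number of squares by time $t_j$. By~\eqref{eq:balanced},
\[
\Big|A_j-\frac{b_0+\dots+b_j}{2}-\sum_{i\le j}\xi_{v,i}\Big|\le\frac b2.
\]
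For $j\ge1$ we have $b_j+\dots+b_J<2b_j$, and so
\[
A_{j-1}-S_j\ge(D/2-b_j)-t_j-b_j/4-b/2>0.
\]
Thus the queue is never empty before time $t_J$. At that time its length is $A_J-S_J\le D/2-t_J+b/2<3b$. By~\eqref{eq:poisson}, all queues are empty at time $t_J+10b$, except with probability $ke^{-b}\le k^{-10}/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:factor}]
Fix a vertex $z$ of $F$. A \textbf{gadget} has $r^2$ vertices. It consists of a central copy of $F$ and $r$ outer copies of $F-z$, all disjoint, together with edges that let the $i$th central vertex play the role of $z$ in the $i$th outer copy. A gadget is covered by $r$ disjoint copies of $F$.

A gadget can also absorb any $r$ outside vertices $a_1,\ldots,a_r$. For each $i$, the vertices of the $i$th outer copy that correspond to neighbours of $z$ are joined to $a_i$. This releases the central copy, and the $r^2+r$ vertices are then covered by $r+1$ copies of $F$. The operation needs one square on each of at most $r^2$ vertices of the gadget, so it is an attempt of length at most $r^2$.

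Take $\lfloor n/r^2\rfloor$ disjoint blocks of $r^2$ vertices and build a gadget on each, in parallel. Use Lemma~\ref{lem:balance} for the central and outer copies, and then allow time $22\ln r$ for the remaining edges, which need at most one square on each outer vertex. The blocks fail independently, each with probability at most $2r^{-20}$. Split the vertices outside the completed gadgets into groups of $r$, ignoring fewer than $r$ vertices. The tasks are to absorb these groups. There are \aas\ at most $r^{-19}n$ tasks and at least $n/(2r^2)$ gadgets.

Give each task $r^{15}$ gadgets of its own and wait for time $3\ln r$. Each attempt fails with probability at most $r^2\cdot r^{-3}\le1/2$. A task therefore stays unfinished with probability at most $2^{-r^{15}}\le\beta:=(4r^2)^{-8r^2}$, and \aas\ at most $\beta n$ tasks remain. A finished task uses up only one gadget, so at least $n/(4r^2)\ge2\sqrt\beta\,n$ gadgets are always available. Lemma~\ref{lem:cleanup} with $m=r^2$ now completes the factor \aas\ in one more unit of time.
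\end{proof}

\subsection{Proving Theorem~\ref{thm:upper}}\label{sec:general}

For a general graph we cannot discard a damaged component, so the damage has to be repaired where it is. The following lemma bounds its extent.

\begin{lemma}\label{lem:clusters}
Let $\Gamma$ be a graph with at most $n$ vertices and maximum degree at most $D$, where $D\ge1$, and let $0<\delta\le1/2$. Suppose that the vertices carry independent random variables. For each nonempty connected set $S$, let $\mathcal A_S$ be an event determined by the variables on $S$, with
\[
\Prob[\mathcal A_S]\le\delta^2(15D)^{-|S|}.
\]
Let $Z$ be the largest size of a union of disjoint sets $S$ for which $\mathcal A_S$ holds. Then \aas\ $Z\le\delta n$, even if $D$ and $\delta$ depend on $n$.
\end{lemma}

\begin{proof}
There are at most $n(eD)^k$ connected sets of size $k$. Summing over all families of disjoint connected sets and using independence, we get
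\[
\E e^Z\le\prod_S\big(1+e^{|S|}\Prob[\mathcal A_S]\big)\le\exp\Big(\delta^2n\sum_{k\ge1}(e^2/15)^k\Big)\le e^{\delta^2n}.
\]
In particular, $\E Z\le\delta^2n$. Markov's inequality for $Z$ and for $e^Z$ gives $\Prob[Z>\delta n]\le\min\{\delta,e^{-\delta n/2}\}=o(1)$.
\end{proof}

By increasing $C$, we may assume that $\Delta$ exceeds a large absolute constant. Put
\[
d=\lceil\Delta/2\rceil,\qquad x=\big\lceil100\sqrt{\Delta\ln\Delta}\,\big\rceil\le d,\qquad\delta=e^{-x^2/128}\le\Delta^{-78\Delta}.
\]
Identify $V(H)$ with $[n]$, and call an edge of $H$ \textbf{missing} if it has not been built. To \textbf{exchange} two vertices is to swap their roles in this identification. Distances and neighbourhoods refer to $H$. The algorithm has four stages and takes time at most $d+30x+1$, which proves the theorem.

\subsubsection*{Stage 1: building most edges}

Orient $H$ so that all out-degrees are at most $d$. (Join the vertices of odd degree to an auxiliary vertex and follow Euler tours.) Each vertex pads its list of out-edges with dummy entries to length $d$ and orders the list uniformly at random. It then serves one entry per square until time $d$.

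The \textbf{core} is the largest subgraph of minimum degree at least $x$ in the graph of missing edges at time $d$. We show that \aas\ it has at most $\delta n$ vertices.

Let $S$ be a set of $k>x$ vertices, and put $h=\min\{k,d\}$. For $v\in S$, let $L_v$ be the number of unserved entries of $v$, and let $Y_v$ count those that are edges into $S$. Set $\lambda=x/(8h)\le1$ and $\mu=x/(4d)$. Given $L_v$, the variable $Y_v$ is hypergeometric. Its moment generating function is at most that of the corresponding binomial variable~\cite[Theorem~4]{Hoeffding}, so
\[
\E[e^{\lambda Y_v}\mid L_v]\le\exp\big((e^\lambda-1)hL_v/d\big)\le e^{\mu L_v}.
\]
Since $L_v$ is distributed as $\max\{0,d-\Po(d)\}$, we have $\E e^{\mu L_v}\le1+e^{d\mu^2/2}\le2e^{x^2/(32d)}$. The $Y_v$ are independent, and $k/h\ge(1+k/d)/2$. Hence
\begin{align*}
\Prob\Big[\sum_{v\in S}Y_v\ge\frac{xk}{2}\Big]
&\le2^k\exp\Big(\frac{kx^2}{32d}-\frac{kx^2}{16h}\Big)\le2^k\exp\Big(-\frac{kx^2}{32h}\Big)\\
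&\le e^{-x^2/64}\big(2e^{-x^2/(64d)}\big)^k\le\delta^2(15\Delta)^{-k}.
\end{align*}
Every component of the core is a connected set of $k>x$ vertices spanning at least $xk/2$ missing edges. Lemma~\ref{lem:clusters} gives the claimed bound.

\subsubsection*{Stage 2: leaving small clusters}

The core is obtained by repeatedly deleting a vertex with fewer than $x$ missing edges. Assign to each deleted vertex the edges deleted with it, and let it build them in a window of length $10x$. Call a vertex \textbf{bad} if it receives fewer than $3x$ squares in this window. Every edge that is still missing has an end which is bad or lies in the core.

Vertices are bad independently, each with probability at most $e^{-x}$. Lemma~\ref{lem:clusters}, applied to an edgeless graph, shows that \aas\ at most $e^{-x/3}n$ vertices are bad. Let $H^2$ be the graph joining vertices at distance at most $2$. A \textbf{cluster} is a component of the subgraph of $H^2$ induced by the bad vertices. It is \textbf{small} if it has at most $x$ vertices, and \textbf{large} otherwise. A given set of $k>x$ vertices is entirely bad with probability at most $e^{-xk}\le\delta^2(15\Delta^2)^{-k}$. By Lemma~\ref{lem:clusters} for $H^2$, the large clusters \aas\ contain at most $\delta n$ vertices.

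\subsubsection*{Stage 3: repairing the small clusters}

Give each small cluster $S$ a pool of $2x$ \textbf{substitutes}. Choose all substitutes at distance at least $3$ from one another and from the bad vertices. This can be done greedily because $(2x+1)(\Delta^2+1)e^{-x/3}<1$. Let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$. The sets $S\cup\partial S$ and the closed neighbourhoods of the substitutes are pairwise disjoint.

We use two windows, each of length $10x$. In the first, each vertex of $\partial S$ joins itself to all substitutes of $S$. Call it \textbf{slow} if it receives fewer than $3x$ squares in this window.

In the second window, each substitute of $S$ joins itself to the other substitutes of $S$ and to the slow vertices of $\partial S$. At the same time, each of its neighbours joins itself to all of $S$. Call a substitute \textbf{ready} if it and all its neighbours receive at least $3x$ squares in this window.

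Suppose that at most $x$ vertices of $\partial S$ are slow and at least $x$ substitutes of $S$ are ready. The ready substitutes then form a clique that is completely joined to $\partial S$, and their neighbourhoods are completely joined to $S$. Exchange the vertices of $S$ with distinct ready substitutes. Afterwards no missing edge meets an exchanged vertex, and the other edges of $H$ are unaffected.

Otherwise, we say that $S$ \textbf{fails}. By~\eqref{eq:poisson}, this has probability at most
\[
\big(x\Delta e^{-x}\big)^x+\big(2x(\Delta+1)e^{-x}\big)^x\le e^{-x^2/2},
\]
and different clusters fail independently. Apply Lemma~\ref{lem:clusters} to the edgeless graph on the small clusters, with $\delta/x$ in place of $\delta$. It shows that the failed clusters \aas\ contain at most $\delta n$ vertices.

\subsubsection*{Stage 4: cleaning up}

Every missing edge now meets the core, a large cluster or a failed cluster. Together these contain at most $3\delta n\le\beta n$ vertices of $H$, where $\beta=\Delta^{-32\Delta}$. If $\beta n<1$, we are done, so assume that $\Delta\le\ln n$. Divide these vertices into $\Delta+1$ independent sets and treat the sets in turn. The vertices of the current set are the tasks.

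When at most $\alpha n$ tasks remain, where $\alpha\le\beta$, give each task $\lceil\alpha^{-1/2}\rceil$ substitutes. Choose them at distance at least $3$ from one another and from the remaining tasks, which is possible since $3\sqrt\alpha(\Delta^2+1)<1$. A substitute $w$ for a task $v$ joins itself to all neighbours of $v$, while each neighbour of $w$ joins itself to $v$. This is an attempt of length at most $m=2\Delta$.

At the end of each window, exchange every task that has a successful substitute with one such substitute. The exchanged vertices form an independent set, so afterwards no missing edge meets them and no new missing edge has appeared. By Lemma~\ref{lem:cleanup}, each of the $\Delta+1$ sets is finished in time $64\Delta^{-2}$, with failure probability $O(\ln n/n)$. Thus \aas\ the copy of $H$ is complete after one more unit of time. \qed

\section{Lower Bounds}

We return to discrete rounds. When the number of rounds is fixed, some deterministic strategy is optimal, so we consider only such strategies. In both proofs, the game lasts for $T$ rounds and the last $yn$ of them are called \textbf{late}. We condition on the earlier rounds and write $G$ for the graph that they produce. We omit rounding where it has no effect.

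\subsection{Warming-up: Clique Factors}

We prove the lower bound in Theorem~\ref{thm:factor}. Let $r$ be large, let $n$ be a multiple of $r$, and put
\[
y=\frac{\ln r}{5},\qquad x=\frac y7,\qquad T=\Big(\frac{r-1}{2}+x\Big)n.
\]
We show that, for every $G$, the graph $G_T$ \aas\ has no $K_r$-factor.

Let $\sigma(v)$ be the number of late squares on $v$, and call $v$ \textbf{silent} if $\sigma(v)=0$. The following facts are standard second moment estimates. In any given set of $\Theta(n)$ vertices, \aas\ a proportion $r^{-1/5}+o(1)$ is silent. In any given family of $\Theta(n)$ disjoint pairs, \aas\ a proportion $r^{-2/5}+o(1)$ has both vertices silent. Finally, \aas\ $\sum_v\sigma(v)^2=(y^2+y+o(1))n\le2y^2n$.

Let $Y$ be the set of vertices with fewer than $r-1$ neighbours in $G$. If $|Y|\le n/2$, then \aas\ at least $yn/3$ late squares land outside $Y$. Summing degrees, a $K_r$-factor would then force $2T\ge(r-1)n+yn/3$, which is false. So assume that $|Y|>n/2$.

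Let $M$ be the graph of pairs that are non-adjacent in $G$ and have at least $r/2$ common neighbours in $G$. Note that $M$ is determined before the late rounds. Suppose that $G_T$ contains a $K_r$-factor $Q$. At most $xn$ edges of $G$ lie outside $Q$, and at most $yn$ edges of $Q$ lie outside $G$. Call a vertex \textbf{exceptional} if it meets at least $r/10$ edges of these two kinds. There are at most $30yn/r$ exceptional vertices. Two non-exceptional vertices belong to the same clique of $Q$ if and only if they have at least $r/2$ common neighbours in $G$.

Suppose first that $M$ has a matching of size $n/\sqrt r$. Then \aas\ at least $r^{-9/10}n/2$ of its pairs have both vertices silent. Such a pair is not an edge of $G_T$, so it contains an exceptional vertex. This is impossible, because $r^{-9/10}/2>30y/r$.

Otherwise, $M$ has a vertex cover of size at most $2n/\sqrt r$. Adding the exceptional vertices gives a set $R$, with $|R|\le3n/\sqrt r$, which meets every edge of $Q$ outside $G$. There are \aas\ at least $r^{-1/5}n/3$ silent vertices in $Y$, and hence at least $r^{-1/5}n/4$ in $Y\setminus R$. Each of these lies on an edge of $Q$ outside $G$, and that edge was built by a late square in $R$. By the Cauchy--Schwarz inequality,
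\[
\frac{r^{-1/5}n}{4}\le\sum_{v\in R}\sigma(v)\le\sqrt{|R|\cdot2y^2n}\le\sqrt6\,y\,r^{-1/4}n,
\]
which is false for large $r$. Thus $\tau_{K_r}\ge(r-1)/2+(\ln r)/35$, and Theorem~\ref{thm:factor} is proved. \qed

\subsection{Reducing to a Local Obstruction}\label{sec:reduction}

We turn to Theorem~\ref{thm:lower}. There is a constant $0<\gamma\le1$ such that, for every large even $N$, some cubic graph $\Gamma$ on $N$ vertices has girth at least $5$ and satisfies
\begin{equation}\label{eq:expansion}
|\partial U|\ge\gamma|U|\qquad\text{whenever }|U|\le N/2.
\end{equation}
Here $\partial U$ is the set of vertices outside $U$ with a neighbour in $U$. Indeed, a random cubic graph \aas\ satisfies~\eqref{eq:expansion}~\cite{Bollobas88}, and it has girth at least $5$ with probability bounded away from zero~\cite{Bollobas80}. We call the vertices of $\Gamma$ \textbf{indices}.

Obtain $H$ from $\Gamma$ by replacing each index with an independent set of size $s$, called a \textbf{part}, and each edge with a complete bipartite graph. Thus $H$ is $3s$-regular and has $n=sN$ vertices. Fix the constants
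\[
\eta=1/2700,\qquad A=1000/\gamma,\qquad K=1000A,
\]
and put
\begin{equation}\label{eq:parameters}
y=\Big\lfloor\sqrt{\eta s\ln s/504}\Big\rfloor,\qquad x=y/K,\qquad T=\lfloor(3s/2+x)n\rfloor.
\end{equation}
Throughout, $s$ is large in terms of these constants, and $N$ is large in terms of $s$. A vertex is \textbf{lucky} if it receives at least $\eta s$ late squares.

The player need not have any particular embedding of $H$ in mind, so we begin by extracting one. Call a sequence of late squares \textbf{balanced} if at most $n/100$ vertices receive fewer than $y/2$ of them. By the Chernoff and Markov inequalities, the late squares are balanced with probability at least $1/2$. If no balanced sequence leads the strategy to a copy of $H$, then the player loses with probability at least $1/2$.

Assume from now on that some balanced sequence does lead to a copy of $H$. Fix one such sequence and one resulting copy $H^*$, with parts $(V_i)_{i\in V(\Gamma)}$. This choice depends only on the earlier rounds. \emph{The actual late squares are independent of it.} Write $V_i^+$ for the union of the three parts adjacent to $V_i$. By the girth condition,
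\begin{equation}\label{eq:girth}
V_j^+\cap V_k^+=V_i\qquad\text{for distinct neighbours $j,k$ of $i$.}
\end{equation}

In the play that produces $H^*$, at most $xn$ rounds fail to add a new edge of $H^*$. So $G$ has at most $xn$ edges outside $H^*$, which we call \textbf{stray}. An index $i$ is \textbf{heavy} if more than $Axs$ stray edges meet $V_i$. There are at most $2N/A$ heavy indices. Let $D$ consist of these indices and their neighbours, so that $|D|\le8N/A$. Let $U_0$ be a largest set of indices such that
\begin{equation}\label{eq:prune}
|U_0|\le N/2\qquad\text{and}\qquad|\partial U_0\setminus D|\le\gamma|U_0|/2.
\end{equation}
By~\eqref{eq:expansion}, $|U_0|\le2|D|/\gamma$. Hence $|D\cup U_0|\le3|D|/\gamma\le0.024N$.

\begin{definition}
An index $i$ is a \textbf{site} if neither $i$ nor any of its neighbours lies in $D\cup U_0$, and $i$ has a neighbour $j$ with at least $y/24$ disjoint non-edges of $G$ between $V_i$ and $V_j$. For each site we fix such a neighbour $j=j(i)$.

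The site is \textbf{realized} if there are vertex sets $W,W'$ of size $s$, and sets $X\supseteq W'$ and $X'\supseteq W$ of size $3s$, such that
\begin{enumerate}
\item[(i)] in $G_T$, the set $W$ is completely joined to $X$, and $W'$ is completely joined to $X'$;
\item[(ii)] $|W\cap V_i|\ge0.9s$ and $|W'\cap V_j|\ge0.9s$;
\item[(iii)] no vertex of $X\cup X'$ is lucky.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sites}
There are at least $N/2$ sites.
\end{proposition}

\begin{proof}
Consider the balanced play that produces $H^*$. All but $N/50$ parts receive at least $ys/4$ late squares. In all but $N/100$ parts, at most $100xs$ squares fail to add a new edge of $H^*$. So at least $0.97N$ parts meet at least $ys/4-100xs\ge ys/8$ edges of $H^*$ that are absent from $G$. For each such part, at least $ys/24$ of these edges go to a single adjacent part. They form a bipartite graph of maximum degree at most $s$, which by K\H{o}nig's theorem has a matching of size at least $y/24$. The condition on $D\cup U_0$ excludes at most $0.096N$ further indices.
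\end{proof}

The copy of $H$ that is actually built may differ from $H^*$. The next proposition shows that it can avoid only a bounded number of sites for each lucky vertex. It is essential that the bound contains no other error term, since the obstruction that we find will be very rare.

\begin{proposition}\label{prop:rigid}
If $G_T$ contains a copy of $H$ and there are $\ell$ lucky vertices, then at most $1800\ell/\gamma$ sites are not realized.
\end{proposition}

\begin{proof}
Let $H'\subseteq G_T$ be a copy of $H$ with parts $(W_p)_{p\in V(\Gamma)}$, and let $W_p^+$ be the union of the parts adjacent to $W_p$. Write $i\sim p$ if $|V_i\cap W_p|\ge s/30$.

Suppose that $i\sim p$, that $i$ is not heavy, and that $W_p\cup W_p^+$ contains no lucky vertex. We claim that
\begin{equation}\label{eq:close}
|W_q\setminus V_i^+|\le s/30\quad\text{for each neighbour $q$ of $p$},\qquad\text{and so}\qquad|V_i^+\cap W_p^+|\ge2.9s.
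\end{equation}
Indeed, all pairs between $V_i\cap W_p$ and $W_q\setminus V_i^+$ are edges of $G_T$ outside $H^*$. At most $Axs\le\eta s^2$ of them are stray. The others were built by late squares in $W_p\cup W_q$, of which there are at most $2\eta s^2$. Since $3\eta=1/900$, the claim follows.

Call $p$ \textbf{clean} if no part $W_q$ with $q$ at distance at most $2$ from $p$ contains a lucky vertex. Agreement between the two copies spreads in the following sense.
\begin{enumerate}
\item[$(*)$] If $i\sim p$, $i\notin D$ and $p$ is clean, then for each neighbour $j$ of $i$ there is a neighbour $q$ of $p$ with $|V_j\cap W_q|\ge0.9s$.
\end{enumerate}
To see this, fix a neighbour $q$ of $p$. If distinct neighbours $j,k$ of $i$ satisfied $j\sim q$ and $k\sim q$, then~\eqref{eq:close}, applied to these two pairs, would give $|V_j^+\cap V_k^+|\ge2.8s$. This contradicts~\eqref{eq:girth}. So two of the three parts in $V_i^+$ each contain fewer than $s/30$ vertices of $W_q$. By~\eqref{eq:close}, the third contains at least $0.9s$. The three choices of $q$ give three different parts, which proves~$(*)$.

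Let $\Lambda$ be the set of indices $i$ with $i\sim p$ for some $p$ that is not clean. At most $10\ell$ indices are not clean, so $|\Lambda|\le300\ell$. Let $U$ be the set of indices $i$ with no $p$ satisfying $i\sim p$. By~$(*)$, we have $\partial U\subseteq D\cup\Lambda$.

We need a crude bound on $|U|$. At most $(x+y)n\le2yn$ edges of $H'$ lie outside $H^*$, and so at most $2yn$ edges of $H^*$ lie outside $H'$. If $i\in U$, then in $H'$ every vertex has fewer than $s/10$ neighbours in $V_i$. Hence $V_i$ meets at least $2.7s^2$ edges of $H^*$ outside $H'$. It follows that $|U|\le2yN/s\le N/4$.

In particular, $|U\cup U_0|\le N/2$. If $U\not\subseteq U_0$, then the maximality of $U_0$ in~\eqref{eq:prune} gives
\[
\frac\gamma2|U\cup U_0|<|\partial(U\cup U_0)\setminus D|\le\frac\gamma2|U_0|+|\Lambda|.
\]
In all cases, therefore, $|U\setminus U_0|\le2|\Lambda|/\gamma$.

No site lies in $U_0$. So all but $2|\Lambda|/\gamma+4|\Lambda|\le1800\ell/\gamma$ sites $i$ satisfy $i\notin U\cup\Lambda$ and $j=j(i)\notin\Lambda$. Take such a site. Applying $(*)$ at $i$ gives an index $q$ with $|V_j\cap W_q|\ge0.9s$, and $q$ is clean because $j\notin\Lambda$. Applying $(*)$ at $j$ gives a neighbour $p$ of $q$ with $|V_i\cap W_p|\ge0.9s$. The sets $W=W_p$, $W'=W_q$, $X=W_p^+$ and $X'=W_q^+$ realize the site.
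\end{proof}

\subsection{Freezing a Site}

We now show that a site cannot be realized if the late squares avoid a certain set of $O(y)$ vertices. This set is chosen gradually, in response to the player's moves.

\begin{proposition}\label{prop:freeze}
Each site fails to be realized with probability at least $e^{-42y^2}$.
\end{proposition}

\begin{proof}
Let $i$ be a site and let $j=j(i)$. Choose a neighbour $k\ne j$ of $i$ and a neighbour $l\ne i$ of $j$. None of $i,j,k,l$ is heavy. By averaging, there are sets $Z_k\subseteq V_k$ and $Z_l\subseteq V_l$ of size $10y$, each meeting at most $20Axy$ stray edges. Let $M$ be a set of $\lceil y/24\rceil$ disjoint non-edges of $G$ between $V_i$ and $V_j$. Before the late rounds, declare the vertices of $Z_k$, $Z_l$ and $M$ to be \textbf{frozen}.

For $a\in\{i,j\}$ and $w\notin V_a^+$, define the \textbf{$a$-weight} of $w$ as the number of stray edges between $w$ and $V_a$, plus the number of late rounds so far with square in $V_a$ and circle $w$. The vertex $w$ becomes an \textbf{$a$-candidate} when this weight reaches $s/2$. It is \textbf{old} if this holds before the late rounds, and \textbf{new} otherwise. The initial $a$-weights sum to at most $2Axs$, so there are at most $4Ax$ old $a$-candidates.

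For each of the first $5y$ new $a$-candidates $w$, do the following at the moment when it becomes a candidate. If $w$ has already received $\eta s$ or more late squares, do nothing. Otherwise, $w$ has at most $\lceil s/2\rceil+\eta s$ neighbours in $V_a$. Choose a vertex of $V_a\setminus\{w\}$ that is neither frozen nor adjacent to $w$, call it the \textbf{$a$-partner} of $w$, and freeze both vertices. At most $41y\le s/4$ vertices are ever frozen, so such a choice exists.

Let $\mathcal E$ be the event that
\begin{enumerate}
\item[(a)] no square lands on a vertex after it has been frozen, and
\item[(b)] each of the $6s$ vertices of $V_i^+\cup V_j^+$ receives at most $2y$ late squares.
\end{enumerate}
To bound $\Prob[\mathcal E]$, extend the frozen set before each late round to a set of exactly $41y$ vertices, using only the past. The probability that every late square avoids the set chosen for its round is exactly $(1-41y/n)^{yn}$. The chance of avoiding the future sets never depends on the history. Thus, conditional on this event and on the past, each square is uniform on the $n-41y$ permitted vertices. Under this conditioning, the number of late squares on a vertex is dominated by $\Bin(yn,1/(n-41y))$, so (b) fails with probability at most $6se^{-y/4}\le1/2$. Hence
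\[
\Prob[\mathcal E]\ge\tfrac12(1-41y/n)^{yn}\ge e^{-42y^2}.
\]

Suppose that $\mathcal E$ holds and that the site is realized by $W,W',X,X'$. We derive a contradiction. By (b), each of $V_i$ and $V_j$ receives at most $2ys$ late squares. So for each $a\in\{i,j\}$ there are at most $4Ax+4y\le5y$ $a$-candidates in total.

A vertex of $X\setminus V_i^+$ has at least $0.9s$ neighbours in $V_i$ and is not lucky, so it is an $i$-candidate. Likewise, every vertex of $X'\setminus V_j^+$ is a $j$-candidate. Since $|X|=|V_i^+|$, we get
\begin{equation}\label{eq:fewlost}
|V_i^+\setminus X|=|X\setminus V_i^+|\le5y.
\end{equation}

Let $\alpha$ be the number of new $j$-candidates in $W$, and let $\alpha'$ be the number of new $i$-candidates in $W'$. Consider a vertex $w\in W\setminus V_i$. If $w\notin V_j^+$, then $w$ is a $j$-candidate, so there are at most $\alpha+4Ax$ such vertices.

If instead $w\in V_j^+$, then by~\eqref{eq:girth} no edge of $H^*$ joins $w$ to $V_k$. But $w$ is adjacent to all of $X$, and so by~\eqref{eq:fewlost} to at least $5y$ vertices of $Z_k$. The set $Z_k$ receives no late square, and $w$ receives at most $2y$. Thus at least $3y$ stray edges join $w$ to $Z_k$. By the choice of $Z_k$, there are at most $7Ax$ such vertices $w$. Adding the same bounds for $W'$, we obtain
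\begin{equation}\label{eq:enter}
|W\setminus V_i|+|W'\setminus V_j|\le\alpha+\alpha'+22Ax.
\end{equation}

On the other hand, (a) implies that two frozen non-adjacent vertices never become adjacent. Each new $j$-candidate in $W$ is not lucky, so it has a $j$-partner, and this partner lies in $V_j\setminus W'$. Similarly, each new $i$-candidate in $W'$ has an $i$-partner in $V_i\setminus W$. Finally, each pair of $M$ contains a vertex of $V_i\setminus W$ or of $V_j\setminus W'$. All these vertices are distinct, because partners were chosen among unfrozen vertices. Therefore
\begin{equation}\label{eq:leave}
|V_i\setminus W|+|V_j\setminus W'|\ge\alpha+\alpha'+y/24.
\end{equation}
The four sets $V_i,V_j,W,W'$ all have size $s$, so the left-hand sides of~\eqref{eq:enter} and~\eqref{eq:leave} are equal. This gives $y\le528Ax$, whereas $y=1000Ax$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:lower}}

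Let $s=\lfloor\Delta/3\rfloor$ and $\rho=e^{-42y^2}$. By~\eqref{eq:parameters}, $\rho\ge s^{-\eta s/12}$. A given vertex is lucky with probability at most
\[
\Big(\frac{ey}{\eta s}\Big)^{\eta s}\le s^{-\eta s/3}\le\rho^4.
\]
By Markov's inequality, the number $\ell$ of lucky vertices exceeds $\rho^2n$ with probability at most $\rho^2$.

Suppose that the copy $H^*$ of Subsection~\ref{sec:reduction} exists. By Proposition~\ref{prop:freeze}, the proportion of sites that are not realized has mean at least $\rho$. It is therefore at least $\rho/2$ with probability at least $\rho/2$. Using Proposition~\ref{prop:sites}, we see that with probability at least $\rho/2-\rho^2\ge\rho/4$, at least $\rho N/4$ sites are not realized and $\ell\le\rho^2sN$. Since $\rho s\to0$ as $s\to\infty$, on this event
\[
1800\ell/\gamma<\rho N/4.
\]
Proposition~\ref{prop:rigid} then shows that $G_T$ contains no copy of $H$.

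If $H^*$ does not exist, the player loses with probability at least $1/2$. So, whatever happens in the earlier rounds, every strategy fails with probability at least $\rho/4$. This bound holds for all $n=sN$ with $N$ large and even, and it does not depend on $n$. For other values of $n$, take any graph of maximum degree at most $\Delta$. The resulting sequence satisfies
\[
\tau_H\ge\frac{3s}{2}+x\ge\frac\Delta2-1+\frac yK\ge\frac\Delta2+c\sqrt{\Delta\ln\Delta}
\]
for an absolute constant $c>0$. \qed

\section{Conclusion}

We have determined the order of the excess over $\Delta/2$ both for the hardest graphs of maximum degree $\Delta$ and for clique factors. These results concern large degrees. They do not improve the numerical bounds for perfect matchings or triangle factors, and the value of $\tau_{\tt PM}$ remains open.

We have not optimized any constants. It is natural to ask whether
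\[
\frac{\tau(\Delta)-\Delta/2}{\sqrt{\Delta\ln\Delta}}\qquad\text{and}\qquad\frac{\tau_{K_r}-(r-1)/2}{\ln r}
\]
converge, and to find their limits if they do.

The proof of Theorem~\ref{thm:lower} uses two features of $H$. Local density prevents the player from rebuilding a part quickly, and expansion prevents her from abandoning it. Random $\Delta$-regular graphs have only the second feature, while powers of Hamilton cycles have only the first. Finding the order of the excess for these two families would help to show which graphs are hard to build.

\end{document}
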